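# A Short Route to the Luttinger-Ward Functional and Its Bold Diagrammatic Expansion in Euclidean Lattice Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Lindsey showed that in Euclidean lattice field theory the Luttinger-Ward functional exists for all positive definite Green's functions, extends continuously to the singular ones, and has the bold diagrams as its asymptotic series. We give short, self-contained proofs of these results. The functional is written in terms of the minimum of one integral, which still makes sense for singular Green's functions. Existence and boundary continuity then follow from Fatou's lemma and dominated convergence. The bold diagrams are identified by a single cancellation, without passing through the bare expansion of the self-energy.

---

The Luttinger-Ward (LW) formalism [1] expresses the free energy of an interacting system through its Green's function $G$. The interaction enters through one functional $\Phi[G]$, whose derivative is the self-energy. For fermions this functional can fail to be single valued [2]. For Euclidean lattice fields, Lin and Lindsey [3] constructed it rigorously. Their main results are Theorems 1 and 2 below, and Theorem 3 is their application to diagrams.

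The proofs are outlined in [3] and completed in [4, 5], the only full treatment known to us. There the variational principle is obtained by optimizing the entropy over measures and applying the duality theory of closed concave functions. Boundary continuity takes a separate section of [5], which its authors regard as the hardest part of that paper. The bold expansion rests on the combinatorics of [4], where the bare self-energy series is derived, each diagram is decomposed into a skeleton with insertions, and the symmetry factors are matched.

Two observations make most of this work unnecessary. First, we write $G=TT^{T}$ and substitute $x=Ty$ in the Legendre transform of the free energy. The Jacobian removes the logarithmic singularity exactly, and $T$ survives only in $U(Ty)$, where it may be singular. One compactness lemma then serves for both existence and boundary continuity, and no limit of measures or entropies is taken. Second, we insert the skeleton diagrams as counterterms and check directly that they keep the Green's function equal to $G$. The minimal two-legged pieces of a diagram are disjoint, so each diagram receives a factor $(1-1)^m$ with $m\ge1$.

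Several ingredients are borrowed. The proof of Theorem 1 follows the classical moment-matching argument for exponential families [6, 7]. For invertible $T$, our substitution is the dual form of the transformation rule of [3]. Skeleton counterterms are the shifted action of Rossi, Werner, Prokof'ev and Svistunov [8], and a related device is Lemma 5 of [3]. Both of those works take the formal bold expansion as an input, whereas we prove the cancellation directly. Our disjointness argument is the standard uncrossing of graph cuts [9]. See [10] for related non-overlap theorems for Feynman graphs, and [11] for another use of inclusion-exclusion in diagrammatics.

Let $\mathcal S^n$, $\mathcal S^n_+$ and $\mathcal S^n_{++}$ be the real symmetric, positive semidefinite and positive definite $n\times n$ matrices. As in [3], the interaction is a measurable function $U:\mathbb R^n\to\mathbb R$ of superquadratic growth: for every $\alpha>0$ there is $b$ such that

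$$
U(x)\ge \tfrac{\alpha}{2}|x|^2-b\qquad\text{for all }x. \tag{1}
$$

For $A\in\mathcal S^n$, define

$$
Z[A]=\int e^{-\frac12x^TAx-U(x)}\,dx,\qquad \Omega[A]=-\log Z[A],\qquad \rho_A(x)=\frac{e^{-\frac12x^TAx-U(x)}}{Z[A]}.
$$

For a probability density $\rho$ with finite second moments, put $\mathcal G(\rho)=\int xx^T\rho\,dx\in\mathcal S^n_{++}$ and $S(\rho)=-\int\rho\log\rho\,dx$. The Green's function is $G[A]=\mathcal G(\rho_A)$. For $G\in\mathcal S^n_{++}$, let

$$
\mathcal F[G]=\sup_{\mathcal G(\rho)=G}\Big(S(\rho)-\int U\rho\,dx\Big). \tag{2}
$$

Gradients $\nabla$ refer to the inner product $\langle A,G\rangle=\frac12\operatorname{Tr}[AG]$.

**Theorem 1 (Variational structure).** *The functions $\Omega$ on $\mathcal S^n$ and $\mathcal F$ on $\mathcal S^n_{++}$ are smooth, strictly concave, and Legendre dual:*

$$
\Omega[A]=\min_{G\in\mathcal S^n_{++}}\big(\langle A,G\rangle-\mathcal F[G]\big),\qquad
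\mathcal F[G]=\min_{A\in\mathcal S^n}\big(\langle A,G\rangle-\Omega[A]\big). \tag{3}
$$

*The map $A\mapsto G[A]=\nabla\Omega[A]$ is a bijection from $\mathcal S^n$ onto $\mathcal S^n_{++}$, and its inverse is $A[G]=\nabla\mathcal F[G]$. Each minimum in (3) is attained exactly when $G=G[A]$. The only maximizer in (2) is $\rho_{A[G]}$.*

The LW functional and the self-energy $\Sigma[G]\in\mathcal S^n$ are defined, with the normalization of [5], by

$$
\Phi[G]=2\mathcal F[G]-\log\det G-\Phi_0,\qquad \Phi_0=n\log(2\pi e),\qquad d\Phi=\operatorname{Tr}\big[\Sigma[G]\,dG\big]. \tag{4}
$$

We write $\Phi[G;U]$, and similarly for other quantities, when the interaction varies.

**Theorem 2 (Luttinger-Ward functional).** *The functionals $\Phi$ and $\Sigma$ are smooth on $\mathcal S^n_{++}$ and universal, meaning independent of $A$. In the non-interacting case $U\equiv0$, definition (4) gives $\Phi\equiv0$. For every $A\in\mathcal S^n$, the Dyson equation*

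$$
G^{-1}=A-\Sigma[G] \tag{5}
$$

*has exactly one solution in $\mathcal S^n_{++}$, namely the unique minimizer of the first problem in (3).*

*If $U$ is continuous, then $\Phi$ extends continuously to $\mathcal S^n_+$. For $G\in\mathcal S^n_+$, invertible $R$, and $G_p\in\mathcal S^p_{++}$, the extension satisfies*

$$
\Phi[RGR^T;U]=\Phi[G;U\circ R],\qquad \Phi[G_p\oplus0;U]=\Phi[G_p;U(\cdot,0)]. \tag{6}
$$

*The last expression is computed in dimension $p$, and means $-2U(0)$ when $p=0$.*

For the perturbative statement we assume that

$$
\int|U(x)|^k e^{-\delta|x|^2}\,dx<\infty\qquad\text{for all }k\in\mathbb N,\ \delta>0. \tag{7}
$$

This is weaker than the exponential bound assumed in [5]. The diagrams concern the quartic interaction

$$
U(x)=\frac18\sum_{i,j}v_{ij}x_i^2x_j^2,\qquad v_{ij}=v_{ji}, \tag{8}
$$

for which (7) is automatic and (1) says that $U>0$ away from the origin.

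**Theorem 3 (Bold diagrammatic expansion).** *Assume (1) and (7), and fix $G\in\mathcal S^n_{++}$. There are coefficients $\Phi^{(k)}$ and $\Sigma^{(k)}$ such that, for every $N$, as $\varepsilon\downarrow0$,*

$$
\Phi[G;\varepsilon U]=\sum_{k=1}^N\Phi^{(k)}\varepsilon^k+O(\varepsilon^{N+1}),\qquad
\Sigma[G;\varepsilon U]=\sum_{k=1}^N\Sigma^{(k)}\varepsilon^k+O(\varepsilon^{N+1}). \tag{9}
$$

*For the interaction (8), $\Sigma^{(k)}$ is the sum of the one-particle irreducible skeleton diagrams of order $k$ with propagator $G$, and*

$$
\Phi^{(k)}=\frac1{2k}\operatorname{Tr}\big[G\Sigma^{(k)}\big]. \tag{10}
$$

Continuity of $U$ in Theorem 2 and integrability in Theorem 3 are not written out in [3]. Two examples after the proofs show that the statements become false if these hypotheses are simply omitted.

### Proof of Theorem 1

For $B\in\mathcal S^n$ and measurable $V:\mathbb R^n\to\mathbb R$, set

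$$
q_B(y)=\tfrac12\big(\operatorname{Tr}B-y^TBy\big),\qquad
W[B;V]=\int e^{q_B(y)-V(y)}\,dy,\qquad w[V]=\inf_{B\in\mathcal S^n}W[B;V].
$$

The integral $W$ takes values in $(0,\infty]$.

**Lemma 4 (Compactness).** *Let $V_j,V$ be real valued, with $V_j\to V$ almost everywhere. If $W[B_j;V_j]\to c<\infty$, then $(B_j)$ is bounded, and each of its limit points $B$ satisfies $W[B;V]\le c$.*

*Proof.* If $(B_j)$ is unbounded, pass to a subsequence with $\|B_j\|\to\infty$ and $B_j/\|B_j\|\to H\ne0$. The polynomial $q_H$ is nonzero and has mean zero under the standard Gaussian, so it is positive on a nonempty open set. Since $q_B$ is linear in $B$, we have $q_{B_j}-V_j\to+\infty$ almost everywhere on that set. Fatou's lemma gives $c=\infty$, a contradiction. The last assertion is Fatou's lemma along a convergent subsequence. ∎

If $V$ is bounded below, then $W[I;V]<\infty$. Applying the lemma to a minimizing sequence, with $V_j=V$, shows that $w[V]$ is attained. In particular $0<w[V]<\infty$.

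By (1), we may differentiate $Z$ under the integral sign to any order. Thus $\nabla\Omega[A]=G[A]$, and the second derivative of $\Omega$ in a direction $H\neq0$ is $-\frac14\operatorname{Var}_{\rho_A}(x^THx)<0$. Hence $\Omega$ is strictly concave, and $A\mapsto G[A]$ is injective with invertible derivative.

Now let $G=TT^T$ with $T$ invertible. The substitution $x=Ty$ gives

$$
\langle A,G\rangle-\Omega[A]=\log W[T^TAT;\,U\circ T]+\tfrac12\log\det G. \tag{11}
$$

As $A$ ranges over $\mathcal S^n$, so does $T^TAT$. The left side therefore has a minimizer $A$, at which its gradient $G-G[A]$ vanishes. This proves surjectivity. The inverse map $A[G]$ is smooth by the inverse function theorem.

It remains to identify $\mathcal F$. Let $\mathcal G(\rho)=G$. Both $U\rho$ and $\rho\log\rho\ge-|x|^2\rho-e^{-|x|^2}$ have integrable negative parts. We may therefore expand the relative entropy and apply Jensen's inequality to obtain

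$$
\langle A,G\rangle-\Omega[A]-\Big(S(\rho)-\int U\rho\,dx\Big)=\int\rho\log\frac{\rho}{\rho_A}\,dx\ \ge\ 0, \tag{12}
$$

with equality exactly when $\rho=\rho_A$. Hence $\mathcal F[G]+\Omega[A]\le\langle A,G\rangle$ for all $A$ and $G$, with equality if $G=G[A]$. Conversely, equality makes $A$ a minimizer of (11), which forces $G=G[A]$. This proves (3) and the uniqueness assertions.

Finally, $\mathcal F[G]=\langle A[G],G\rangle-\Omega[A[G]]$ is smooth, and differentiation gives $\nabla\mathcal F[G]=A[G]$. The Hessian of $\mathcal F$ is thus the inverse of that of $\Omega$, and is negative definite. Q.E.D.

### Proof of Theorem 2

Definitions (2) and (4) do not involve $A$, which is universality. Theorem 1 gives smoothness and

$$
\Sigma[G]=A[G]-G^{-1}. \tag{13}
$$

So (5) says that $A[G]=A$, whose only solution is the minimizer $G[A]$. For $U\equiv0$, relation (12) still holds with $A=G^{-1}$. It shows that the centered Gaussian attains (2), so $2\mathcal F[G]=\log\det G+\Phi_0$ and $\Phi[G]=0$.

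We turn to the boundary. Combining (3), (4) and (11) yields

$$
\boxed{\ \Phi[TT^T;U]=2\log w[U\circ T]-\Phi_0\ } \tag{14}
$$

for invertible $T$. The right side is finite for every $T\in\mathbb R^{n\times n}$. We show that it is continuous in $T$ when $U$ is continuous. Since $G\mapsto G^{1/2}$ is continuous on $\mathcal S^n_+$, the choice $T=G^{1/2}$ then gives the extension.

Let $T_j\to T$, so that $V_j=U\circ T_j$ converges pointwise to $V=U\circ T$. The numbers $w[V_j]\le W[I;V_j]$ are bounded, because $U$ is bounded below. Apply Lemma 4 to minimizers $B_j$ of $W[\,\cdot\,;V_j]$, along a subsequence realizing the lower limit. This gives

$$
w[V]\le\liminf_j w[V_j].
$$

For the reverse inequality, let $B$ minimize $W[\,\cdot\,;V]$. Then $z^TBz>0$ for every nonzero $z\in\ker T$. Otherwise $q_B-V$ would be a convex polynomial on every line parallel to $z$, and Tonelli's theorem would give $W[B;V]=\infty$.

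It follows that $B+\alpha T^TT\succ0$ for some $\alpha>0$ (Finsler's lemma). Indeed, if unit vectors $z_m$ satisfied $z_m^TBz_m+m|Tz_m|^2\le0$ for all $m\in\mathbb N$, a limit point $z$ would have $Tz=0$ and $z^TBz\le0$.

Hence $B+\alpha T_j^TT_j\succeq\delta I$ for some $\delta>0$ and all large $j$. By (1),

$$
q_B(y)-V_j(y)\le\tfrac12\operatorname{Tr}B+b-\tfrac\delta2|y|^2 .
$$

Dominated convergence now gives

$$
\limsup_j w[V_j]\le\lim_j W[B;V_j]=W[B;V]=w[V],
$$

and continuity is proved.

For $G\succ0$, both sides of the first identity in (6) equal $2\log w[U\circ (RG^{1/2})]-\Phi_0$. The identity passes to $\mathcal S^n_+$ by continuity.

For the second identity, put $U_p=U(\cdot,0)$, $T_p=G_p^{1/2}$ and $B_p=T_p\,A[G_p;U_p]\,T_p$. Take $V=U\circ(T_p\oplus0)$ and $B=B_p\oplus I$. The normalized integrand $\nu$ of $W[B;V]$ is the product of a density on $\mathbb R^p$ with second moment matrix $I$ and the standard Gaussian on $\mathbb R^{n-p}$. So $\int q_H\,\nu\,dy=0$ for every $H\in\mathcal S^n$, and Jensen's inequality gives

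$$
\frac{W[B+H;V]}{W[B;V]}=\int e^{q_H}\nu\,dy\ge1 .
$$

Thus $B$ is a minimizer, and $w[V]=(2\pi e)^{(n-p)/2}\,w[U_p\circ T_p]$, where the last factor is $e^{-U(0)}$ if $p=0$. Taking logarithms completes (6). Q.E.D.

### Proof of Theorem 3

*Existence of the series.* Fix $N$. Let $h_\varepsilon=e^{-\varepsilon U}$ for $\varepsilon\ge0$, and $h_\varepsilon=\sum_{m=0}^{N+1}(-\varepsilon U)^m/m!$ for $\varepsilon<0$. This function is $C^{N+1}$ in $\varepsilon$. Since $U$ is bounded below, its derivatives of order at most $N+1$ are bounded by $C(1+|U|)^{N+1}$ for $|\varepsilon|\le1$. By (7), the functions

$$
\zeta(A,\varepsilon)=\int e^{-\frac12x^TAx}h_\varepsilon\,dx,\qquad
g(A,\varepsilon)=\frac1{\zeta(A,\varepsilon)}\int xx^Te^{-\frac12x^TAx}h_\varepsilon\,dx
$$

are $C^{N+1}$ near $(G^{-1},0)$. Because $g(A,0)=A^{-1}$, the map $(A,\varepsilon)\mapsto(g(A,\varepsilon),\varepsilon)$ has a $C^{N+1}$ local inverse there. We obtain a $C^{N+1}$ curve $A(\varepsilon)$ with $A(0)=G^{-1}$ and $g(A(\varepsilon),\varepsilon)=G$. The inverse is locally Lipschitz, so

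$$
\|A-A(\varepsilon)\|\le C\,\|g(A,\varepsilon)-G\|\qquad\text{for }(A,\varepsilon)\text{ near }(G^{-1},0). \tag{15}
$$

For small $\varepsilon>0$, Theorem 1 identifies $A(\varepsilon)$ with $A[G;\varepsilon U]$. Hence

$$
\begin{aligned}
\Sigma[G;\varepsilon U]&=A(\varepsilon)-G^{-1},\\
\Phi[G;\varepsilon U]&=\operatorname{Tr}[A(\varepsilon)G]+2\log\zeta(A(\varepsilon),\varepsilon)-\log\det G-\Phi_0 .
\end{aligned}
$$

The right sides are $C^{N+1}$ near $\varepsilon=0$ and vanish there. Taylor's theorem gives (9). The coefficients do not depend on $N$, by uniqueness of asymptotic expansions.

From now on $U$ is the quartic (8). Formula (14) gives $\Phi[tG;\varepsilon U]=\Phi[G;t^2\varepsilon U]$ for $t>0$. Differentiating at $t=1$, we find

$$
\operatorname{Tr}\big[G\,\Sigma[G;\varepsilon U]\big]=2\varepsilon\,\partial_\varepsilon\Phi[G;\varepsilon U].
$$

Comparing Taylor coefficients proves (10).

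*Diagrams.* Write $U(x)=\sum u_{abcd}\,x_ax_bx_cx_d$ with $u_{abcd}=\frac18v_{ac}\delta_{ab}\delta_{cd}$. A *vertex* stands for one interaction and carries four numbered half-edges. A *diagram* $\sigma$ on a finite vertex set $X$ is a set of disjoint pairs of half-edges, called *lines*, that leaves exactly two half-edges unpaired, called *legs*.

The value $\sigma(x)$ is a quadratic form in $x$. To compute it, give each half-edge an index, take a factor $-u_{abcd}$ for each vertex, $G_{ab}$ for each line and $x_a$ for each leg, and sum over all indices.

For $Y\subset X$, let $\ell(Y)$ count the lines with both ends in $Y$. The even number

$$
d(Y)=4|Y|-2\ell(Y)
$$

counts the legs in $Y$ together with the lines leaving $Y$. By parity, both legs lie in the same connected component. Call $\sigma$ a *skeleton* if $d(Y)>2$ for every nonempty proper subset $Y$ of $X$.

These are the usual one-particle irreducible skeletons. Indeed, a nonempty proper subset with $d=0$ exists exactly when $\sigma$ is disconnected. In a connected diagram, a proper subset with $d=2$ is of one of two kinds. Either it holds one leg and is attached by one line, which is one-particle reducibility, or it holds no leg and is attached by two lines, which is a self-energy insertion.

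With $[k]=\{1,\dots,k\}$, define $Q_k$ and $\Lambda_k\in\mathcal S^n$ by

$$
Q_k(x)=\sum_{\sigma\text{ skeleton on }[k]}\sigma(x),\qquad \tfrac12x^T\Lambda_kx=\frac{Q_k(x)}{k!}.
$$

Then $\Lambda_k$ is the skeleton sum of order $k$ with its standard weights. To see this, note that $(\Lambda_k)_{ij}$ is $1/k!$ times a sum over skeletons with ordered legs carrying the indices $i,j$. Relabelings of the vertices and the eight symmetries of each interaction form a group of order $k!\,8^k$. Each isomorphism class therefore has weight $1/|\mathrm{Aut}|$, with a factor $-v$ per interaction. For example, $(\Lambda_1)_{ij}=-\frac12\delta_{ij}\sum_lv_{il}G_{ll}-v_{ij}G_{ij}$ consists of the Hartree and Fock terms.

We must show that $\Sigma^{(k)}=\Lambda_k$. Let $\mathbb E$ denote expectation for $x\sim\mathcal N(0,G)$.

**Lemma 5 (Cancellation).** *Define polynomials $P_k(x)$ by the formal power series*

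$$
\sum_{k\ge0}\frac{\varepsilon^k}{k!}P_k=\exp\Big(-\varepsilon U-\sum_{m\ge1}\frac{\varepsilon^m}{m!}Q_m\Big).
$$

*Then $\mathbb E\big[(xx^T-G)P_k\big]=0$ for all $k\ge0$.*

*Proof.* Two Gaussian integrations by parts give $\mathbb E[(xx^T-G)P_k]=G\,\mathbb E[D^2P_k]\,G$, where $D^2$ is the Hessian in $x$. Since $P_0=1$, it suffices to show that $\mathbb E[D^2P_k]=0$ for $k\ge1$.

Expanding the exponential gives

$$
P_k(x)=\sum_{\mathcal K}(-1)^{|\mathcal K|}\,(-U(x))^{r(\mathcal K)}\prod_{\tau\in\mathcal K}\tau(x).
$$

Here $\mathcal K$ runs over all families, possibly empty, of skeletons on pairwise disjoint subsets of $[k]$, and $r(\mathcal K)$ counts the vertices left uncovered.

Each half-edge not paired within $\mathcal K$ carries a factor of $x$. The operator $\frac12z^TD^2z$ replaces two of these factors by the corresponding components of $z$, in all possible ways. By Wick's formula [12], the expectation of the remaining factors is the sum over their pairings, with one entry of $G$ per pair. Together these steps complete the lines of $\mathcal K$ to a diagram on $[k]$, and each completion occurs once. Therefore

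$$
\tfrac12z^T\,\mathbb E[D^2P_k]\,z=\sum_{\sigma\text{ diagram on }[k]}\sigma(z)\sum_{\mathcal K\text{ in }\sigma}(-1)^{|\mathcal K|}, \tag{16}
$$

where the inner sum is over the families all of whose lines belong to $\sigma$. We show that it vanishes for each $\sigma$.

Let $X_0$ be the component of $\sigma$ containing the legs. Every nonempty $Y\subset X_0$ has $d(Y)\ge2$. Call such a set *tight* if $d(Y)=2$. Since $X_0$ is tight, there are $m\geq 1$ tight sets $Y_1,\dots,Y_m$ that are minimal under inclusion.

These sets are pairwise disjoint. Counting line by line gives $\ell(Y\cap Y')+\ell(Y\cup Y')\ge\ell(Y)+\ell(Y')$. So if two tight sets $Y,Y'$ meet, then

$$
d(Y\cap Y')+d(Y\cup Y')\le d(Y)+d(Y')=4 .
$$

Both terms on the left are at least $2$, so $Y\cap Y'$ is tight. Two minimal tight sets that meet are therefore equal.

Next, let $\tau\subset\sigma$ be a skeleton on a set $Y\subset X_0$. It has $2|Y|-1$ lines, while $d(Y)\ge2$ means that $\ell(Y)\le2|Y|-1$. Hence $Y$ is tight and $\tau$ consists of all lines of $\sigma$ within $Y$. Conversely, the lines within any tight set $Y$ form a diagram with the same values of $d$ on subsets of $Y$. This diagram is a skeleton exactly when $Y$ is minimal. So the skeletons inside $X_0$ are precisely the restrictions of $\sigma$ to $Y_1,\dots,Y_m$.

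Skeletons are connected, so each member of $\mathcal K$ lies inside $X_0$ or is disjoint from it. A family in $\sigma$ thus consists of a family outside $X_0$ together with an arbitrary selection from $Y_1,\dots,Y_m$. Summing the signs over the selection gives $(1-1)^m=0$. ∎

*Identification of the coefficients.* Put $\Lambda(\varepsilon)=\sum_{k=1}^N\varepsilon^k\Lambda_k$ and $f_\varepsilon(x)=\exp\big(-\varepsilon U(x)-\frac12x^T\Lambda(\varepsilon)x\big)$. For small $\varepsilon\ge0$,

$$
g\big(G^{-1}+\Lambda(\varepsilon),\varepsilon\big)-G=\frac{\mathbb E[(xx^T-G)f_\varepsilon]}{\mathbb E[f_\varepsilon]}. \tag{17}
$$

For such $\varepsilon$, the $\varepsilon$-derivatives of $f_\varepsilon$ of order at most $N+1$ are bounded by a fixed polynomial times $e^{\frac14x^TG^{-1}x}$. Taylor's theorem therefore applies under $\mathbb E$. For $k\le N$, the $k$th derivative of $f_\varepsilon$ at $\varepsilon=0$ is $P_k$. By Lemma 5, the numerator in (17) is $O(\varepsilon^{N+1})$, while the denominator tends to $1$. Now (15) gives

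$$
\Sigma[G;\varepsilon U]=A(\varepsilon)-G^{-1}=\Lambda(\varepsilon)+O(\varepsilon^{N+1}).
$$

Since $N$ is arbitrary, $\Sigma^{(k)}=\Lambda_k$ for every $k$. Q.E.D.

### Remarks on the hypotheses

*Growth alone does not give boundary continuity.* Take $n=1$ and $r_m=e^{-m^2}$ for $m\ge1$. Let $U(x)=x^4+1$ when $r_{m+1}<|x|\le r_m$ with $m$ odd, and $U(x)=x^4$ otherwise. Set $t_m=\sqrt{r_mr_{m+1}}$. For $y\ne0$, the value $U(t_my)$ tends to $c=0$ along even $m$ and to $c=1$ along odd $m$. Lemma 4, together with dominated convergence at $B=1$, gives $w[U(t_m\,\cdot)]\to w[c]=e^{-c}\sqrt{2\pi e}$. Thus $\Phi[t_m^2]$ has the two limit points $0$ and $-2$.

*Growth alone does not give an asymptotic series.* Take $n=1$, $G=1$ and $U(x)=e^{x^4}$. The trial value $B=1$ in (14) gives

$$
\Phi[1;\varepsilon U]\le2\log\mathbb E[e^{-\varepsilon U}]\le-2\,\mathbb E[1-e^{-\varepsilon U}].
$$

Since $\mathbb E[U]=\infty$, Fatou's lemma shows that $\Phi[1;\varepsilon U]/\varepsilon\to-\infty$.

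*Weak growth.* In [5], Theorem 1 is also proved when $U\ge-C(1+|x|^2)$ and the convex set $\mathcal D=\{A:Z[A]<\infty\}$ is open. Our proof covers this case with $A$ restricted to $\mathcal D$. One uses a large multiple of $I$ to see that $w$ is finite, and the minimizer of (11) is a critical point because $\mathcal D$ is open. For $A\notin\mathcal D$, the first formula in (3) holds as an infimum equal to $-\infty$. To see this, test (2) with the normalized restriction of $e^{-\frac12x^TAx-U}$ to $\{|x|\le m,\ U\le m\}$ and let $m\to\infty$.
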